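# Gromov's mean curvature bound without index theorems or boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov bounded the mean curvature of the boundary of a compact spin manifold in terms of the hyperspherical radius of the boundary and a lower bound for the scalar curvature. We give a short proof from the Lichnerowicz formula, the Fredholm alternative on a closed manifold, and Hopf's extension theorem. One argument covers all dimensions and both of Gromov's inequalities. A small modification gives the sharp hyperbolic bound.

## 1. Introduction

Throughout, $X$ is a compact Riemannian spin manifold of dimension $n\ge2$ with nonempty boundary $Y$. The mean curvature $H$ of $Y$ is normalized so that $H=n-1$ for the unit ball in $\mathbb R^n$.

The *hyperspherical radius* $R$ of $Y$ is the supremum of all $\rho>0$ for which there is a smooth map $f:Y\to S^{n-1}$ of nonzero degree with operator norm $|df|\le1/\rho$. By smooth approximation, Lipschitz maps give the same number. Neither $X$ nor $Y$ need be connected, and degrees are summed over the components.

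**Theorem 1** (Gromov [G]). *If $\mathrm{Sc}\ge0$, then*
$$\min_Y H\le\frac{n-1}{R}.\tag{1}$$
*If $\mathrm{Sc}\ge-\sigma$ with $\sigma\ge0$, then for every $m\ge2$,*
$$\min_Y H\le(n+m-1)\max\left(\frac1R,\sqrt{\frac{\sigma}{m(m-1)}}\right).\tag{2}$$

**A misprint.** In [G], the factor $n+m-1$ in (2) multiplies only the first entry of the maximum. That version is false. A ball of radius $s$ in hyperbolic space has $\sigma=n(n-1)$, $R\ge\sinh s$ and $H>n-1$. For large $s$, however, the printed bound equals $\sqrt{n(n-1)/(m(m-1))}\le n-1$. Gromov's derivation, which applies (1) to the product of $X$ with an $m$-sphere of radius $\sqrt{m(m-1)/\sigma}$, gives exactly (2).

### Previous proofs

I know of four approaches.

1. **Doubling.** Gromov [G] rounds off and smooths the double of $X$ while controlling its scalar curvature. He then applies the extremality theorem of Goette and Semmelmann [GS], which rests on the Atiyah–Singer theorem and a curvature operator estimate.

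2. **Local boundary conditions.** Following Lott [L] and Brendle [Br], Cecchini, Hirsch and Zeidler [CHZ] prove (1) and its rigidity case. They use the theory of elliptic boundary problems and a separate theorem identifying an index with $\deg f$. Chow [Ch] extends this approach to initial data sets.

3. **Boundary eigenvalues.** Bär [Bä] bounds the first Dirac eigenvalue of $Y$ in terms of $R$, using the Atiyah–Singer theorem or a spectral flow formula according to the parity of $n$. He combines this with an estimate from [HMZ], proved using a boundary problem of Atiyah–Patodi–Singer type. Using [HMR] instead, Brendle, Tsiamis and Wang [BTW] obtain the sharp form of (2):
$$\min_Y H\le(n-1)\sqrt{\frac1{R^2}+\frac{\sigma}{n(n-1)}}.\tag{3}$$
The equality case is due to Ammann and Lockman [AL].

4. **Capillary hypersurfaces.** Wang, Wang, Xie and Zhu [WWXZ] and Jiang and Wang [JW] remove the spin assumption, by dimension descent through possibly singular minimizing hypersurfaces.

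The second and third approaches are the simplest of these. Both rely on an index computation and on the Fredholm theory of a boundary problem.

### What is new

The inequalities are known, and the contribution is the proof in Sections 2 and 3. It uses no index formula, spectral flow, boundary value problem, boundary Dirac operator or curvature-controlled smoothing. It does not distinguish even from odd $n$. Its inputs are three textbook facts.

- **Lichnerowicz formula.** On a spinor bundle, $D^2=\nabla^*\nabla+\mathrm{Sc}/4$ [LM, II.8].
- **Elliptic theory on a closed manifold.** A formally self-adjoint first-order elliptic operator with zero kernel is an isomorphism $W^{1,2}\to L^2$, and the inclusion $W^{1,2}\subset L^2$ is compact [LM, III.2, III.5]. By the Fredholm alternative, an injective compact perturbation of an isomorphism is onto.
- **Hopf's extension theorem.** If $N$ is a compact connected oriented $n$-manifold, then every map $\partial N\to S^{n-1}$ of degree zero extends to $N$ [GP, Ch. 3, §6].

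We place $X$ in a closed manifold, with no curvature condition outside $X$, and add a large potential to the Dirac operator outside $X$. If Theorem 1 failed, the resulting operator would be uniformly bounded below on odd sections while almost annihilating an even Gaussian. The Fredholm alternative forbids this. The mean curvature enters only as the divergence of the unit normal.

Section 4 proves (3) by the same method and is not needed for Theorem 1. We do not treat rigidity or non-spin manifolds.

**Sources of the ideas.** The Clifford potential and its Gaussian come from Witten's deformation [W]. The bundle is the one used in [CHZ]. Dirac operators with potentials are an established tool for scalar curvature; see [CZ]. That a large exterior mass imitates a boundary condition is known from the MIT bag model [ALMR, MOP]. A constant potential for negative curvature bounds, and the modified connection in Section 4, appear in Chai and Wan [CW]; see also Sun [S].

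## 2. Two lemmas on closed manifolds

For $v\in\mathbb R^n$, define operators on $\Lambda=\Lambda^*\mathbb R^n$ by
$$c(v)=v\wedge{}-\iota_v,\qquad \bar c(v)=v\wedge{}+\iota_v.$$
The first is skew and the second is symmetric. Both exchange even and odd forms, and
$$c(v)^2=-|v|^2,\qquad \bar c(v)^2=|v|^2,\qquad c(v)\bar c(w)=-\bar c(w)c(v).$$
Hence $c(v)\bar c(w)$ is symmetric, with square $|v|^2|w|^2$. For the standard basis, $c(e_i)\bar c(e_i)$ is $+1$ on monomials containing $e_i$ and $-1$ on the others. Therefore
$$\sum_i c(e_i)\bar c(e_i)=2q-n\quad\text{on }\Lambda^q.\tag{4}$$

Let $M$ be a closed Riemannian spin $n$-manifold. The group $\mathrm{Spin}(n)$ acts on $\Lambda$ through $c$. This action preserves parity and commutes with each $\bar c(w)$. Let
$$E=P_{\mathrm{Spin}}(M)\times_{\mathrm{Spin}(n)}\Lambda=E^{\rm even}\oplus E^{\rm odd}$$
be the associated real spinor bundle. It carries Clifford multiplication $c(v)$ for $v\in TM$, the Dirac operator $D=\sum_i c(e_i)\nabla_{e_i}$, and parallel endomorphisms $\bar c(w)$ for $w\in\mathbb R^n$. Here $(e_i)$ is a local orthonormal frame.

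For a smooth map $\Phi:M\to\mathbb R^n$, put
$$D_\Phi=D+\bar c(\Phi),\qquad \Gamma(\Phi)=\sum_i c(e_i)\,\bar c\big(d\Phi(e_i)\big).$$
The operator $D_\Phi$ is formally self-adjoint and exchanges even and odd sections. Since $c$ and $\bar c$ anticommute, the Lichnerowicz formula gives
$$D_\Phi^2=D^2+|\Phi|^2+\Gamma(\Phi)=\nabla^*\nabla+\tfrac14\mathrm{Sc}+|\Phi|^2+\Gamma(\Phi).\tag{5}$$
We write $\|\cdot\|$ for the $L^2$ norm.

**Lemma 2.** *For every smooth vector field $V$ and every smooth section $\psi$,*
$$\|D_\Phi\psi\|^2\ge\int_M\Big\langle\big(\tfrac14\mathrm{Sc}+|\Phi|^2-|V|^2+\operatorname{div}V+\Gamma(\Phi)\big)\psi,\psi\Big\rangle.$$

*Proof.* Since $2\langle\nabla_V\psi,\psi\rangle=V(|\psi|^2)$, the divergence theorem gives
$$0\le\int_M\sum_i\big|\nabla_{e_i}\psi+\langle V,e_i\rangle\psi\big|^2=\|\nabla\psi\|^2+\int_M\big(|V|^2-\operatorname{div}V\big)|\psi|^2.$$
Combine this with (5). ∎

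**Lemma 3.** *Let $\delta>0$. If $\|D_\Phi\psi\|\ge\delta\|\psi\|$ for all smooth odd sections $\psi$, then the same holds for all smooth even sections.*

*Proof.* For a constant unit vector $a\in\mathbb R^n$, (5) gives $D_a^2=D^2+1$. So $D_a$ has zero kernel, and it restricts to an isomorphism
$$W^{1,2}(E^{\rm odd})\to L^2(E^{\rm even}).$$
Between these spaces, $D_\Phi$ is a compact perturbation of $D_a$. The hypothesis extends to $W^{1,2}$ by density, so $D_\Phi$ is injective and hence onto. Given a smooth even section $u$, write $u=D_\Phi\psi$ with $\psi$ odd. Then
$$\|u\|^2=\int_M\langle\psi,D_\Phi u\rangle\le\delta^{-1}\|u\|\,\|D_\Phi u\|.\qquad∎$$

## 3. Proof of Theorem 1

**Proposition 4.** *Let $f:Y\to S^{n-1}\subset\mathbb R^n$ be smooth and let $b\in\mathbb R^n$. If*
$$\mathrm{Sc}+4|b|^2>0\ \text{ on }X,\qquad H+2\langle f,b\rangle>(n-1)|df|\ \text{ on }Y,$$
*then $\deg f=0$.*

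*Proof.* Suppose that $\deg f\ne0$. After passing to a component and possibly reversing the orientation, we may assume that $X$ is connected and $\deg f=-k$ with $k\ge1$.

**Step 1: the potential.** Let $M\supset X$ be the double of $X$ as a smooth manifold. It is closed and spin, being the boundary of $X\times[0,1]$. Choose $k$ distinct points in $M\setminus X$, and positively oriented coordinates $x$ centered at each. Extend the metric of $X$ to any smooth metric on $M$ that is Euclidean in these coordinates near the $k$ points.

Let $r$ be the distance from $X$. On a thin exterior collar of $Y$, put $\nu=\nabla r$ and extend $f$ to be constant along the normal geodesics. Thus $df(\nu)=0$, and $\operatorname{div}\nu=H$ on $Y$.

For small $s$, let $K_s$ be the union of $X$, the collar $\{0<r\le s\}$, and the $k$ balls $\{|x|\le s\}$. Choose $\varepsilon>0$ so small that the pieces of $K_{2\varepsilon}$ are disjoint and lie in the neighborhoods just described, and so that
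$$\varepsilon|b|<1,\qquad \operatorname{div}\nu+2\langle f,b\rangle>(n-1)|df|\quad\text{for }0<r\le\varepsilon.\tag{6}$$

Put $\varphi(r)=e^{-1/r}$. Define a smooth map $F:K_{2\varepsilon}\to\mathbb R^n$ and a smooth vector field $V_0$ on $K_{2\varepsilon}$ by
$$(F,V_0)=\begin{cases}(0,\ 0)&\text{on }X,\\ \big(\varphi(r)f,\ \varphi(r)\nu\big)&\text{on the collar},\\ \big(x,\ \sum_i x_i\partial_i\big)&\text{on the balls}.\end{cases}$$
Note that $|V_0|=|F|$.

The manifold $M\setminus\operatorname{int}K_{2\varepsilon}$ is a copy of $X$ with a collar and $k$ balls removed, so it is connected. On its boundary, $F/|F|$ has degree $-(\deg f+k)=0$. By Hopf's theorem and smooth approximation, $F$ extends to a smooth map $M\to\mathbb R^n$ with no further zeros.

Choose a smooth function $\eta:M\to[0,1]$, supported in the interior of $K_{2\varepsilon}$, with $\eta^{-1}(1)=K_\varepsilon$. Set
$$V=\eta V_0,\qquad P_t=D_{tF+b}\quad(t>0).$$

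**Step 2: a lower bound on odd sections.** Lemma 2, applied with the vector field $tV$, gives
$$\|P_t\psi\|^2\ge\int_M\big\langle(t^2A+tB+C)\psi,\psi\big\rangle,\tag{7}$$
where
$$A=|F|^2-|V|^2,\qquad B=\operatorname{div}V+2\langle F,b\rangle+\Gamma(F),\qquad C=\tfrac14\mathrm{Sc}+|b|^2.$$
By construction, $A=0$ on $K_\varepsilon$ and $A>0$ elsewhere. We examine the three pieces of $K_\varepsilon$.

*On $X$*, we have $B=0$ and $C>0$.

*On the collar*, put $\chi=c(\nu)\bar c(f)$. Then
$$B=\varphi'\,(1+\chi)+\varphi\,\big(\operatorname{div}\nu+2\langle f,b\rangle+\Gamma(f)\big).\tag{8}$$
The first term is nonnegative because $\varphi'>0$ and $\chi$ is a symmetric involution. Since $df(\nu)=0$, the norm of $\Gamma(f)$ is at most $(n-1)|df|$. Hence $B>0$ by (6).

*On each ball*, lift the positively oriented coordinate frame to the spin structure. This gives a parallel trivialization of $E$ by $\Lambda$ that respects parity. By (4), on $\Lambda^q$ we have
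$$B=n+2\langle x,b\rangle+(2q-n)=2q+2\langle x,b\rangle.$$
Odd forms have $q\ge1$, so $B>0$ on $E^{\rm odd}$ by (6).

Now restrict to $E^{\rm odd}$. We have $A\ge0$ everywhere, and every point of $M$ has a compact neighborhood on which one of the following holds:

- $A>0$, if the point is outside $K_\varepsilon$;
- $B>0$, if it is in $K_\varepsilon\setminus X$;
- $B\ge0$ and $C>0$, if it is in $X$.

On each such neighborhood, $t^2A+tB+C$ is bounded below by a fixed positive constant for all large $t$. Since $M$ is compact, there are $\delta>0$ and $t_0$ such that
$$\|P_t\psi\|\ge\delta\|\psi\|\qquad(t\ge t_0)\tag{9}$$
for all odd $\psi$. By Lemma 3, (9) also holds for all even $\psi$.

**Step 3: an even section violating (9).** Since $k\ge1$, we can work in one of the balls $\{|x|<\varepsilon\}$. There a function $u$, viewed as a section of $\Lambda^0\subset E^{\rm even}$, satisfies
$$P_tu=\nabla u+u\,(tx+b)\in\Lambda^1.$$
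Let $\zeta$ be a smooth function with compact support in this ball, equal to $1$ for $|x|\le\varepsilon/2$. Put
$$u_t=\zeta\,e^{-t|x|^2/2-\langle b,x\rangle},\qquad\text{so that}\qquad P_tu_t=e^{-t|x|^2/2-\langle b,x\rangle}\,\nabla\zeta.$$
Then $\|P_tu_t\|=O(e^{-t\varepsilon^2/8})$. Integrating over $|x|\le\varepsilon/4$ shows that $\|u_t\|$ is at least a positive constant times $e^{-t\varepsilon^2/32}$. This contradicts (9) as $t\to\infty$. ∎

**Proof of Theorem 1.** Let $\mathrm{Sc}\ge-\sigma$ with $\sigma\ge0$. We claim that
$$\min_Y H\le\frac{n-1}{R}+\sqrt\sigma.\tag{10}$$
Otherwise there are a smooth map $f$ of nonzero degree and a vector $b$ with $2|b|>\sqrt\sigma$ such that
$$\min_Y H>(n-1)\max_Y|df|+2|b|.$$
This contradicts Proposition 4.

For $\sigma=0$, (10) is (1). In general, let $\mu$ denote the maximum in (2). The right side of (10) is at most
$$\big(n-1+\sqrt{m(m-1)}\big)\,\mu\le(n+m-1)\,\mu,$$
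which proves (2). ∎

## 4. The sharp hyperbolic bound

To obtain (3), we complete a slightly different square in Lemma 2.

**Proposition 5.** *Let $f:Y\to S^{n-1}$ be smooth and let $w\in\mathbb R^n$. If*
$$\mathrm{Sc}+4n(n-1)|w|^2>0\ \text{ on }X,\qquad H+2(n-1)\langle f,w\rangle>(n-1)|df|\ \text{ on }Y,$$
*then $\deg f=0$.*

*Proof.* In the proof of Lemma 2, replace $\langle V,e_i\rangle$ by $L(e_i)$, where
$$L(v)=\langle V,v\rangle-c(v)\bar c(w).$$
Each $L(v)$ is symmetric, and $v\mapsto c(v)\bar c(w)$ is parallel. So the one-form $v\mapsto\langle L(v)\psi,\psi\rangle$ has divergence
$$2\sum_i\langle\nabla_{e_i}\psi,L(e_i)\psi\rangle+(\operatorname{div}V)|\psi|^2.$$
Also $\sum_iL(e_i)^2=|V|^2-2c(V)\bar c(w)+n|w|^2$. Thus Lemma 2 remains true with $2c(V)\bar c(w)-n|w|^2$ added to the endomorphism in the integrand.

Suppose that $\deg f\ne0$, and repeat Step 1 with $b=nw$, omitting condition (6). Then (7) holds with the same $A$, and with $B$ and $C$ replaced by
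$$B'=B+2c(V)\bar c(w),\qquad C'=\tfrac14\mathrm{Sc}+n(n-1)|w|^2.$$
We check the sign conditions of Step 2 for small $\varepsilon$.

On $X$, we have $B'=0$ and $C'>0$. On the balls, $B'\ge2-2(n+1)\varepsilon|w|>0$ on odd forms. On the collar, (8) gives
$$B'=\varphi\,\big(r^{-2}(1+\chi)+T\big),\qquad T=\operatorname{div}\nu+2n\langle f,w\rangle+\Gamma(f)+2c(\nu)\bar c(w).$$
If $\chi\psi=-\psi$, then $c(\nu)\psi=\bar c(f)\psi$, and so
$$\langle c(\nu)\bar c(w)\psi,\psi\rangle=-\langle\bar c(w)\psi,\bar c(f)\psi\rangle=-\langle f,w\rangle|\psi|^2.$$
By the hypothesis on $H$, there are therefore constants $\tau,\beta>0$ such that, on a fixed thin collar, $|T|\le\beta$ and $\langle T\psi,\psi\rangle\ge\tau|\psi|^2$ whenever $\chi\psi=-\psi$. Write a general $\psi$ as $\psi_++\psi_-$ with $\chi\psi_\pm=\pm\psi_\pm$. Then
$$\varphi^{-1}\langle B'\psi,\psi\rangle\ge(2r^{-2}-\beta)|\psi_+|^2-2\beta|\psi_+||\psi_-|+\tau|\psi_-|^2.$$
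This is positive definite for $0<r\le\varepsilon$ once $\varepsilon$ is small.

Hence (9) follows as before, and Step 3 gives the same contradiction. ∎

**Proof of (3).** Suppose that $\mathrm{Sc}\ge-\sigma$ and that (3) fails. Choose $\kappa,\rho>0$ and a smooth map $f_0:Y\to S^{n-1}$ of nonzero degree such that
$$n(n-1)\kappa^2>\sigma,\qquad |df_0|\le1/\rho,\qquad \min_YH>(n-1)\sqrt{\rho^{-2}+\kappa^2}.$$
Define $\theta$ by $\sinh\theta=\kappa\rho$. The Möbius transformation
$$G(z)=\frac{(z_1,\dots,z_{n-1},\ \sinh\theta+z_n\cosh\theta)}{\cosh\theta+z_n\sinh\theta}$$
of $S^{n-1}$ multiplies lengths at $z$ by $(\cosh\theta+z_n\sinh\theta)^{-1}$. Hence $f=G^{-1}\circ f_0$ has nonzero degree and
$$|df|\le\rho^{-1}(\cosh\theta+f_n\sinh\theta)=\sqrt{\rho^{-2}+\kappa^2}+\kappa f_n,$$
where $f_n$ is the last coordinate of $f$. This contradicts Proposition 5 with $w=(0,\dots,0,\kappa/2)$. ∎
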